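\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oa}{o_\alpha(1)}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Mechanism Design with Adaptive Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Which incentive constraints remain when agents learn from past play instead of holding rational expectations? This paper gives a complete answer for exponential-weights learning in quasilinear environments with independent private values and at least two agents. A social choice function can be implemented, to any accuracy, by a finite mechanism whose rules never change if and only if each agent's interim payoff is a convex function of her type with feasible slopes. Bayesian incentive compatibility is not necessary, and no restriction on the allocation rule survives. Convergence holds with probability one from all initial beliefs. In particular, fixed mechanisms with voluntary participation attain efficient bilateral trade without a long-run deficit, extract the full surplus in auctions, and violate revenue equivalence.
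\end{abstract}

\section{Introduction}

What can a planner achieve when agents form their expectations by looking at the past? The standard theory assumes that each agent predicts the strategies of the others correctly, and concludes that only social choice functions (SCFs) satisfying Bayesian Incentive Compatibility (BIC) can be implemented. The usual defense of this assumption is that people learn when an institution is used repeatedly. It is therefore natural to ask whether learning itself delivers the conclusion.

Existing results suggest that BIC is hard to escape. It is necessary for implementing an SCF under level-$k$ reasoning (de Clippel, Saran, and Serrano, 2019), under rationalizability (Kunimoto, Saran, and Serrano, 2024), and under better-response dynamics (Cabrales and Serrano, 2011). Rubbini (2023) traces the necessity of BIC to a mild property of the solution concept, Weak Solution Consistency. He deduces that three classical results hold for every concept with this property: the impossibility of efficient bilateral trade, the impossibility of full surplus extraction, and revenue equivalence. The exceptions he discusses involve agents who misperceive the environment, or who all reason at the lowest level (Crawford, 2021). Other positive results allow the outcome to range over a set of SCFs (Kunimoto and Serrano, 2020; Kneeland, 2022).

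This paper shows that all three classical results fail under one of the most familiar models of learning, and it identifies exactly what takes the place of BIC. The planner chooses one finite mechanism and runs it in every period, with freshly drawn types. The mechanism has no memory and does not know the date. Each agent uses exponential weights: she plays a logit response, of increasing precision, to the empirical distribution of her opponents' past actions.

Let $U_i(t_i)$ be the interim payoff of type $t_i$, and identify a type with its vector of valuations. BIC says that
\[
U_i(t_i')\ \ge\ U_i(t_i)+g_i(t_i)\cdot(t_i'-t_i)\qquad\text{for all }t_i,t_i',
\]
where $g_i(t_i)$ is the interim lottery that the SCF gives to $t_i$. Our main result, Theorem~\ref{thm:main}, is that an SCF is implementable under learning if and only if these inequalities hold for \emph{some} lotteries $g_i(t_i)$. Thus convexity of payoffs survives the loss of rational expectations. The envelope formula, which ties the slope of payoffs to the allocation, does not.

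The mechanism asks each agent to choose a position on a dial, and rewards her for being slightly ahead of the others. Since everyone responds to the past, the agents travel around the dial together. Each expects to be in the lead, and the leader is offered a menu that makes honesty optimal. In fact they are always level, and the mechanism then applies the desired SCF. The menu gives each type the payoff she gets from the SCF. Agents therefore earn almost exactly what they expect to earn, and no fixed action would have served them better in the long run.

Every finite mechanism has a Bayesian equilibrium, and its outcome is BIC. The main difficulty is thus to control learning globally. We prove that every path of approximate best responses to past play either implements the SCF or ends with all agents staying out (Theorem~\ref{thm:dichotomy}). We then prove that the second event has probability zero under exponential weights (Theorem~\ref{thm:escape}).

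The closest earlier work is by Braverman, Mao, Schneider, and Weinberg (2018) and Cai, Weinberg, Wildenhain, and Zhang (2023). They extract almost the full surplus from one buyer and from several identically distributed buyers, respectively, when buyers favor actions that did well in the past. The idea of sorting types through the past record of an action, and then using that action on different terms, is theirs. Their seller creates the record by changing the rules over time. Here the rules are fixed, so the agents' own play must create it, and the result is a characterization for general environments. Cycles of fictitious play go back to Shapley (1964). Gaunersdorfer and Hofbauer (1995) and Hofbauer, Sorin, and Viossat (2009) relate them to replicator dynamics, and Kleinberg, Ligett, Piliouras, and Tardos (2011) and Ostrovski and van Strien (2014) show that cycling can be better for the players than equilibrium. Work on implementation with adaptive agents has mostly sought convergence to equilibrium (Cabrales, 1999; Banerjee, Chen, and Sun, 2025), whereas we use a cycle as an instrument of design. Our use of repeated reports and of a small lottery that elicits types follows Abreu and Matsushima (1992).

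The results concern what is possible, and the mechanism is not a practical proposal. It has many actions, it matches payments only approximately, and we give no bound on the time to convergence. Until convergence, transfers may be large and may be at the planner's expense. The learning rule also matters: some algorithms restore incentive constraints or cap the seller's revenue at the Bayesian optimum (Braverman et al., 2018; Fujii, 2023; Zhao, 2026).

\section{Model}\label{sec:model}

There is a set $I=\{1,\dots,N\}$ of agents, with $N\ge2$, and a finite set $X$ of social decisions containing a status quo $x_0$. A type of agent $i$ is a vector $t_i\in\R^X$ of valuations, normalized so that $t_i(x_0)=0$. Types are independent, and $t_i$ has distribution $p_i$ with compact support $T_i$, which may be finite. Let $T=\times_iT_i$. If the decision is drawn from the lottery $q\in\Delta(X)$ and $i$ pays $m_i$, her utility is $t_i\cdot q-m_i$. Norms are Euclidean.

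An SCF is a measurable map $f=(q^f,m^f):T\to\Delta(X)\times\R^N$. Its ex post and interim payoffs are
\[
w_i(t)=t_i\cdot q^f(t)-m_i^f(t),\qquad U_i(t_i)=\E_{t_{-i}}\,w_i(t_i,t_{-i}).
\]
We assume throughout that each $w_i$ is continuous. This is automatic when $T$ is finite, and it allows $q^f$ to be discontinuous. We call $f$ \emph{individually rational} if $U_i\ge0$ for all $i$.

A mechanism consists of finite action sets $S_i$ and an outcome function $(q,m):\times_iS_i\to\Delta(X)\times\R^N$. Write $u_i(s,t_i)=t_i\cdot q(s)-m_i(s)$, and extend $u_i$ linearly to measures over actions. The mechanism is \emph{voluntary} if each agent has an action that secures $x_0$ and a non-positive payment, whatever the others do.

The mechanism is played in periods $n=0,1,2,\dots$. Type profiles $t^n$ are independent across periods. Agent $i$ sees $t_i^n$ and chooses $s_i^n$, and actions are then made public. For $n\ge1$, let $e_i^n$ be the empirical distribution of $s_{-i}^0,\dots,s_{-i}^{n-1}$. The \emph{slack} of agent $i$ in period $n$ is
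\[
G_i^n=\max_{s_i}u_i(s_i,e_i^n,t_i^n)-u_i(s_i^n,e_i^n,t_i^n).
\]
A path of play is \emph{adaptive} if $\frac1n\sum_{k=1}^nG_i^k\to0$ for all $i$, and \emph{strongly adaptive} if $G_i^n\to0$ for all $i$.

Agent $i$ uses \emph{exponential weights} if, given her type $t_i$, she chooses $s_i$ with probability proportional to
\begin{equation}\label{eq:ew}
\exp\Big(\eta_i^n\Big[u_i(s_i,e_i^*,t_i)+\sum_{k<n}u_i(s_i,s_{-i}^k,t_i)\Big]\Big).
\end{equation}
Her initial belief $e_i^*$ is any finite measure on $S_{-i}$, which can be read as a stock of imaginary observations. Her learning rates $\eta_i^n$ form any deterministic non-increasing sequence with $\eta_i^n\to0$ and $\inf_{n\ge1}\sqrt n\,\eta_i^n>0$. This includes the standard tuning, of order $n^{-1/2}$. Agents randomize independently.

Say that period $n$ is \emph{$\varepsilon$-correct} for $f$ if there is $r\in T$ such that
\[
q(s^n)=q^f(r),\qquad |r_i-t_i^n|\le\varepsilon\quad\text{and}\quad|m_i(s^n)-m_i^f(r)|\le\varepsilon\quad\text{for all }i.
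\]
When $T$ is finite and $\varepsilon$ is small, this means that the allocation is exactly the one prescribed by $f$ and that payments are off by at most $\varepsilon$.

\begin{definition}
An SCF is \emph{implementable under learning} if for every $\varepsilon>0$ there is a mechanism with the following property. Whenever agents use exponential weights, with any initial beliefs and learning rates, almost surely all but finitely many periods are $\varepsilon$-correct.
\end{definition}

\subsection{Payoff Incentive Compatibility}

\begin{definition}[Payoff Incentive Compatibility (PIC)]
An SCF is PIC if for all $i\in I$ and $t_i\in T_i$ there is a lottery $g_i(t_i)\in\Delta(X)$ such that
\begin{equation}\label{eq:pic}
U_i(t_i')\ge U_i(t_i)+g_i(t_i)\cdot(t_i'-t_i)\qquad\text{for all }t_i'\in T_i.
\end{equation}
\end{definition}

BIC is the requirement that \eqref{eq:pic} hold with $g_i(t_i)=\E_{t_{-i}}q^f(t_i,t_{-i})$. PIC asks only that $U_i$ be the value of choosing from some menu of lotteries and prices. The menu need not resemble $f$, and the menus of different agents need not be jointly feasible. Since $|g_i(t_i)|\le1$, PIC implies that $U_i$ is $1$-Lipschitz.

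\section{A Trading Example}\label{sec:example}

A buyer values a good at $v\in\{1,5\}$ and a seller has cost $c\in\{0,4\}$, with the four profiles equally likely. Trade is efficient unless $(v,c)=(1,4)$, and the expected gains are $7/4$. Under efficiency the low-value buyer trades with probability $1/2$. BIC and individual rationality then force the high-value buyer to receive at least $2$, and the same is true of the low-cost seller. Expected payoffs sum to at least $2>7/4$, so efficient trade requires a subsidy.

Consider the SCF that trades efficiently at the price $(v+c)/2$. The buyer's interim payoffs are $U_B(1)=1/4$ and $U_B(5)=3/2$. This SCF is not BIC, because the high-value buyer would get $9/4$ by understating her value. Now offer the buyer two options: the good with probability $1/4$ for free, or the good with probability $1/2$ at a price of $1$. The low type strictly prefers the first and gets $1/4$. The high type strictly prefers the second and gets $3/2$. The seller has a similar menu, so the SCF is PIC.

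Here is the intuition for how the planner can use these menus. Each trader submits a report and a position on a dial. If the positions are close, the traders split the difference. Otherwise, the report of the trader who is ahead selects an option from her menu. Suppose the two positions move forward together. Most of the seller's past positions then lie behind the buyer's current one, so the buyer expects her report to be used in the menu, and she reports honestly. The seller does the same, and efficient trade follows. The high-value buyer would gain by always combining a low report with the \emph{current} position. That plan is not a fixed action, however, and any fixed action of this kind looks bad against the record as a whole.

It remains to keep the positions together and moving, without paying for it in the long run. This is where it matters that the menu and the SCF give each type the same payoff: no type has a reason to speed up or to hang back.

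\section{Results}\label{sec:results}

\subsection{A Characterization}

\begin{theorem}\label{thm:main}
An SCF is implementable under learning if and only if it is PIC. If it is PIC and individually rational, the implementing mechanisms can be chosen to be voluntary.
\end{theorem}

All proofs are in Appendix~\ref{sec:proofs}. Necessity rests on a known property of exponential weights: in the long run a type earns neither less nor more than her best fixed action would have earned (compare Monderer, Samet, and Sela, 1997, and Gofer and Mansour, 2016). All types of an agent face the same record. Their payoffs are therefore the values of a single menu, whose options are the actions evaluated against that record. Sufficiency is the substantial part, and it follows from the next two theorems.

\subsection{The Clock Mechanism}\label{sec:mechanism}

Fix $\varepsilon>0$ and an SCF that is PIC and individually rational. We first make incentives strict. For $r\in\bigcup_iT_i$, let the lottery $h(r)$ put probability $1/|X|+\kappa r(x)$ on each $x\ne x_0$ and the rest on $x_0$, where $\kappa>0$ is small enough for these to be probabilities. For a valuation vector $\tau$, let
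$H(\tau)=\sum_x\tau(x)/|X|+\kappa|\tau|^2/2+H_0$,
with the constant $H_0$ chosen so that $H\ge1$ on $\bigcup_iT_i$. For any two types $r$ and $\tau$,
\begin{equation}\label{eq:H}
H(r)+h(r)\cdot(\tau-r)=H(\tau)-\tfrac\kappa2|\tau-r|^2.
\end{equation}
Define
\[
\hat U_i=(1-2\beta)U_i+2\beta H,\qquad \hat w_i(t)=w_i(t)+\hat U_i(t_i)-U_i(t_i),
\]
where $\beta\in(0,1/2)$ is so small that $|\hat U_i-U_i|\le\varepsilon/2$. Note that $\hat U_i\ge2\beta$.

The last parameter is a small number $\alpha$, the reciprocal of an integer. Put $M=\alpha^{-5}$. The \emph{dial} consists of $M$ equally spaced unit vectors in $\R^2$, and $R$ is the counterclockwise rotation by the angle $\alpha$. Let $\hat T_i\subseteq T_i$ be a finite set that has a point within $\alpha$ of every type.

An action of agent $i$ has three parts. She sets a \emph{clock} $b_i$ on the dial, and she chooses a \emph{flag} $a_i\in\{0,1\}$. She also either \emph{exits}, or \emph{enters} with two reports $r_i,r_i'\in\hat T_i$. Agent $i$ \emph{leads} if, for every $j\ne i$, a counterclockwise rotation by an angle in $(0,\pi)$ takes $b_j$ to $b_i$. At most one agent leads. The lottery and the \emph{base payments} are as follows.

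\begin{itemize}
\item \textbf{Rule 1.} All agents enter, and the angle between any two clocks is at most $20\alpha^2$. The lottery is $q^f(r)$, where $r$ is the profile of first reports, and each $i$ pays $r_i\cdot q^f(r)-\hat w_i(r)$.
\item \textbf{Rule 2.} All agents enter, Rule 1 does not apply, and $i$ leads. The lottery is $(1-2\beta)g_i(r_i')+\beta h(r_i')+\beta h(r_i)$. Only $i$ makes a payment, which is set so that her payoff when her type is $\tau$ equals
\begin{align}
L_i(r_i,r_i',r_{-i},\tau)={}&(1-2\beta)\big[U_i(r_i')+g_i(r_i')\cdot(\tau-r_i')\big]+2\beta H(\tau)\notag\\
&-\tfrac{\beta\kappa}2\big(|\tau-r_i|^2+|\tau-r_i'|^2\big)+w_i(r_i',r_{-i})-U_i(r_i').\label{eq:L}
\end{align}
By \eqref{eq:H}, this payment does not depend on $\tau$.
\item \textbf{Rule 3.} In all other cases the decision is $x_0$ and base payments are zero.
\end{itemize}

There are also \emph{side transfers}. Let $b_{-i}$ be the average of the other agents' clock vectors, let $K_i=\ip{b_i}{Rb_{-i}}$, and read the indices of agents modulo $N$. Agent $i$ receives
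\[
a_i\big(\mathbf 1\{i-1\text{ exits}\}-\alpha\big)+
\begin{cases}
\alpha(1+K_i)&\text{if she exits,}\\
M(K_i-\cos\alpha)+Ma_{i+1}/10&\text{if she enters.}
\end{cases}
\]
The mechanism is voluntary, because an agent can exit with $a_i=0$. Side transfers vanish when all agents enter, set the same clock, and keep their flags down.

Each part has a separate purpose. The terms in $K_i$ drive the clocks, and they do so even while agents stay out. A flag is a bet that one's neighbor exits. Raising it subsidizes that neighbor's entry, which prevents persistent absence. Under Rule 2 the first report is elicited regardless of what the others report. Once first reports are honest, the last two terms of \eqref{eq:L} average to zero, so the second report is elicited too. Those two terms ensure that an honest agent gets $\hat w_i(\tau,r_{-i})$ both under Rule 1 and as the leader under Rule 2.

\subsection{Convergence}

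Say that a path \emph{breaks down} if $\frac1n\sum_{k<n}b_i^k\to0$ for every agent $i$. The next result makes no assumption about the learning rule beyond adaptiveness.

\begin{theorem}\label{thm:dichotomy}
Let $\alpha$ be sufficiently small. For almost every sequence of types, each adaptive path of the clock mechanism satisfies exactly one of the following.
\begin{enumerate}
\item[(a)] The path breaks down, and outside a set of periods of density zero every agent exits.
\item[(b)] Outside a set of periods of density zero, every agent enters, the period is $\varepsilon$-correct, and $|u_i(s_i^n,e_i^n,t_i^n)-U_i(t_i^n)|\le\varepsilon$ for all $i$.
\end{enumerate}
If the path is strongly adaptive, the exceptional set of periods is finite.
\end{theorem}

The last inequality in (b) says that each type forecasts her own payoff almost correctly, although she is wrong about the others' actions. The proof uses the average inner product between the cumulative clock vectors of different agents. Approximate best responses push this quantity up. Unless the path breaks down, it grows at nearly the largest possible rate, and the clocks must then turn together.

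\begin{theorem}\label{thm:escape}
Let $\alpha$ be sufficiently small. If agents use exponential weights, with any initial beliefs and learning rates, play in the clock mechanism breaks down with probability zero.
\end{theorem}

In the spirit of Pemantle (1990), the agents' own randomization moves play away from an unstable state. Our proof is direct. It shows that the upward drift of the same quantity eventually dominates its fluctuations.

\section{Examples}\label{sec:examples}

\subsection{Exponential Weights}\label{sec:ew}

Under \eqref{eq:ew}, the probability that $G_i^n>\delta$ is at most $|S_i|\exp(-\eta_i^n(n\delta-C))$, where $C$ depends on the initial belief. These bounds are summable for each $\delta>0$. By the Borel--Cantelli lemma, play is almost surely strongly adaptive. Theorems~\ref{thm:dichotomy} and~\ref{thm:escape} then give (b), with finitely many exceptional periods.

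\subsection{Fictitious Play}

Under fictitious play, each agent maximizes the bracketed expression in \eqref{eq:ew} and breaks ties arbitrarily. There need be no randomization to move play away from breakdown, but a small amount of initial agreement is enough.

\begin{corollary}\label{cor:fp}
Let $\alpha$ be sufficiently small. Suppose each agent starts from one imaginary observation in which all her opponents set the clock $b$, where $b$ is the same for all agents. For almost every sequence of types, fictitious play satisfies (b) with finitely many exceptional periods.
\end{corollary}

The failure of BIC therefore does not depend on errors in optimization.

\subsection{Bayesian Nash Equilibrium}

In the clock mechanism it is an equilibrium for everyone to exit, raise the flag, and choose a clock uniformly at random. Independent repetitions of this equilibrium almost surely form an adaptive path that breaks down, so alternative (a) cannot be removed from Theorem~\ref{thm:dichotomy}. Some exception of this kind is unavoidable. In any finite mechanism, repeating an equilibrium is almost surely adaptive and yields a BIC outcome.

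\section{Applications}\label{sec:applications}

We now return to the three results that Rubbini (2023) extends to all weakly solution consistent concepts. Approximation is not what overturns them. With finitely many types BIC is a closed condition, so his arguments apply equally when outcomes are only required to be arbitrarily close to $f$.

\subsection{Efficient Bilateral Trade}

Let the buyer's value $v$ and the seller's cost $c$ be independent and bounded, with $\Pr(v>c)>0$. Myerson and Satterthwaite (1983) show that, with positive densities on overlapping intervals, no efficient SCF is BIC, individually rational, and free of expected subsidies.

\begin{corollary}\label{cor:trade}
For every $\varepsilon>0$ there is a voluntary mechanism in which, under exponential weights, the following hold almost surely. In all but finitely many periods, trade occurs if $v>c+\varepsilon$ and does not occur if $v<c-\varepsilon$, and each trader's realized payoff is non-negative and within $\varepsilon$ of $(v-c)^+/2$. The planner's average profit is eventually bounded below by a positive constant. With finitely many types, trade is exactly efficient in all but finitely many periods.
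\end{corollary}

\subsection{Full Surplus Extraction}

\begin{corollary}\label{cor:surplus}
For every measurable allocation rule $q:T\to\Delta(X)$, the SCF that chooses $q(t)$ and charges each agent her full valuation $t_i\cdot q(t)$ is implementable under learning by voluntary mechanisms.
\end{corollary}

The corollary covers asymmetric bidders, several goods, and public decisions. It needs no monotonicity: the planner could just as well award a good to the bidder who values it least.

\subsection{Failure of Revenue Equivalence}

Consider the sale of one good to bidders with independent, identically distributed, bounded values $v_i\ge0$. With a positive density on an interval, BIC implies that the allocation and the payoff of the lowest type determine expected revenue (Myerson, 1981). Write $v_{(1)}$ and $v_{(2)}$ for the two highest values.

\begin{corollary}\label{cor:revenue}
For every $\chi\in[0,1]$, the SCF that gives the good to a bidder with the highest value at the price $\chi v_{(2)}+(1-\chi)v_{(1)}$ is implementable under learning by voluntary mechanisms.
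\end{corollary}

These SCFs have the same allocation and leave nothing to the lowest type, yet their revenues range from $\E v_{(2)}$ to $\E v_{(1)}$. Private information still constrains the distribution of payoffs. By Theorem~\ref{thm:main}, a bidder's interim payoff under any implementable SCF must be convex in her value, with slopes between $0$ and $1$.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abreu, D. and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica} 60.
\item Banerjee, S., Y.-C. Chen, and Y. Sun (2025). Correlated equilibrium implementation: Navigating toward social optima with learning dynamics. arXiv:2506.03528.
\item Braverman, M., J. Mao, J. Schneider, and S. M. Weinberg (2018). Selling to a no-regret buyer. \emph{ACM Conference on Economics and Computation}. arXiv:1711.09176.
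\item Cabrales, A. (1999). Adaptive dynamics and the implementation problem with complete information. \emph{Journal of Economic Theory} 86.
\item Cabrales, A. and R. Serrano (2011). Implementation in adaptive better-response dynamics: Towards a general theory of bounded rationality in mechanisms. \emph{Games and Economic Behavior} 73.
\item Cai, L., S. M. Weinberg, E. Wildenhain, and S. Zhang (2023). Selling to multiple no-regret buyers. arXiv:2307.04175.
\item Crawford, V. P. (2021). Efficient mechanisms for level-$k$ bilateral trading. \emph{Games and Economic Behavior} 127.
\item de Clippel, G., R. Saran, and R. Serrano (2019). Level-$k$ mechanism design. \emph{Review of Economic Studies} 86.
\item Fujii, K. (2023). Bayes correlated equilibria, no-regret dynamics in Bayesian games, and the price of anarchy. arXiv:2304.05005.
\item Gaunersdorfer, A. and J. Hofbauer (1995). Fictitious play, Shapley polygons, and the replicator equation. \emph{Games and Economic Behavior} 11.
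\item Gofer, E. and Y. Mansour (2016). Lower bounds on individual sequence regret. \emph{Machine Learning} 103.
\item Hofbauer, J., S. Sorin, and Y. Viossat (2009). Time average replicator and best-reply dynamics. \emph{Mathematics of Operations Research} 34.
\item Kleinberg, R., K. Ligett, G. Piliouras, and \'E. Tardos (2011). Beyond the Nash equilibrium barrier. \emph{Innovations in Computer Science}.
\item Kneeland, T. (2022). Mechanism design with level-$k$ types: Theory and an application to bilateral trade. \emph{Journal of Economic Theory} 201.
\item Kunimoto, T., R. Saran, and R. Serrano (2024). Interim rationalizable implementation of functions. \emph{Mathematics of Operations Research} 49.
\item Kunimoto, T. and R. Serrano (2020). Rationalizable incentives: Interim implementation of sets in rationalizable strategies. Bravo Working Paper 2020-015, Brown University.
\item Monderer, D., D. Samet, and A. Sela (1997). Belief affirming in learning processes. \emph{Journal of Economic Theory} 73.
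\item Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.
\item Myerson, R. B. and M. A. Satterthwaite (1983). Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory} 29.
\item Ostrovski, G. and S. van Strien (2014). Payoff performance of fictitious play. \emph{Journal of Dynamics and Games} 1. arXiv:1308.4049.
\item Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Annals of Probability} 18.
\item Rubbini, G. (2023). Mechanism design without rational expectations. arXiv:2305.07472.
\item Shapley, L. S. (1964). Some topics in two-person games. In \emph{Advances in Game Theory}. Princeton University Press.
\item Zhao, J. (2026). From no-regret to strategically robust learning in repeated auctions. arXiv:2601.03853.
\end{list}}

\appendix
\section{Proofs}\label{sec:proofs}

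\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} If $f$ is PIC and individually rational, the claim follows from Theorems~\ref{thm:dichotomy} and~\ref{thm:escape}, proved below, and Section~\ref{sec:ew}. If $f$ is only PIC, lower all its payments by a constant that makes it individually rational. Implement the resulting SCF, and add the constant back to all payments of the mechanism. This does not change the probabilities in \eqref{eq:ew}.

\emph{Necessity.} Fix $i$, $\varepsilon$, and an implementing mechanism. Let all agents use the zero initial belief and the rates $\eta^n=(n+1)^{-1/2}$. Let $\xi^k(\tau)$ be the mixed action of type $\tau$ of agent $i$ in period $k$, and let $B^n(\tau)=\max_{s_i}u_i(s_i,e_i^n,\tau)$. We first show that, uniformly in $\tau$ and in the path,
\begin{equation}\label{eq:regret}
\frac1n\sum_{k<n}u_i(\xi^k(\tau),s_{-i}^k,\tau)=B^n(\tau)+O(n^{-1/2}).
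\end{equation}
For $W\in\R^{S_i}$ put
\[
\Psi_\eta(W)=\eta^{-1}\log\sum_{s_i}e^{\eta W(s_i)}=\max_{\xi\in\Delta(S_i)}\{\xi\cdot W+\mathrm{Ent}(\xi)/\eta\},
\]
where the entropy $\mathrm{Ent}(\xi)$ lies in $[0,\log|S_i|]$. Let $W^k$ be the vector of cumulative payoffs of type $\tau$ before period $k$. The gradient of $\Psi_{\eta^k}$ at $W^k$ is $\xi^k(\tau)$, and its Hessian is $O(\eta^k)$ everywhere. Hence
\[
\Psi_{\eta^k}(W^{k+1})-\Psi_{\eta^k}(W^k)=u_i(\xi^k(\tau),s_{-i}^k,\tau)+O(\eta^k).
\]
Replacing $\eta^k$ by $\eta^{k+1}$ changes $\Psi$ by at most $(1/\eta^{k+1}-1/\eta^k)\log|S_i|$, and $\Psi_{\eta^n}(W^n)$ is within $(\log|S_i|)/\eta^n$ of $nB^n(\tau)$. Summing over $k$ gives \eqref{eq:regret}.

Cover $T_i$ by finitely many relatively open balls $E$ of radius $\varepsilon$. Each has $p_i(E)>0$. Given the past and $s_{-i}^k$, the type $t_i^k$ has law $p_i$ and the action $s_i^k$ is drawn from $\xi^k(t_i^k)$. The strong law for bounded martingale differences and \eqref{eq:regret} give, almost surely,
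\[
\frac1n\sum_{k<n}\mathbf 1\{t_i^k\in E\}\,u_i(s^k,t_i^k)-\int_EB^n\,dp_i\longrightarrow0 .
\]
In an $\varepsilon$-correct period, $|u_i(s^k,t_i^k)-w_i(r)|\le2\varepsilon$. By uniform continuity, $|u_i(s^k,t_i^k)-w_i(t^k)|\le\varepsilon'$, where $\varepsilon'>0$ depends only on $\varepsilon$ and $f$ and vanishes with $\varepsilon$. Also, $\frac1n\sum_{k<n}\mathbf 1\{t_i^k\in E\}w_i(t^k)\to\int_EU_i\,dp_i$ almost surely. So there are a path and a date $n$ at which $|\int_E(B^n-U_i)\,dp_i|\le2\varepsilon'p_i(E)$ for every ball $E$ in the cover. The function $B^n$ is $1$-Lipschitz and $U_i$ is uniformly continuous. Letting $\varepsilon\to0$, we find that $U_i$ is a uniform limit of functions of the form $B^n$.

Each such function satisfies \eqref{eq:pic}, with $g_i(\tau)$ the lottery that a best action of $\tau$ induces against $e_i^n$. Since $\Delta(X)$ is compact, we can pass to the limit separately for each $\tau$. Hence $f$ is PIC.
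\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Fix a sequence of types such that
\begin{equation}\label{eq:lln}
\frac1n\sum_{k<n}w_i(r',t_{-i}^k)\to U_i(r')\qquad\text{for all }i\text{ and }r'\in\hat T_i .
\end{equation}
Almost every sequence has this property. Fix also an adaptive path. Slacks are non-negative and their averages vanish, so there is a set of periods of density one along which all slacks tend to zero. Call these periods \emph{regular}. If the path is strongly adaptive, let every period be regular. We prove (a) or (b) for all late regular periods.

In this proof, ``late'' means beyond a date that may depend on $\alpha$ and on the path, and $o(\cdot)$ refers to $n\to\infty$ with both held fixed. Constants in $O(\cdot)$ depend on neither. We write $\oa$ for a quantity bounded in absolute value by a function of $\alpha$ that is the same for all paths and vanishes as $\alpha\to0$. We take $\alpha$ small without further mention.

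Let $z_i^n=\frac1n\sum_{k<n}b_i^k$ and $y_i^n=\frac1{N-1}\sum_{j\ne i}z_j^n$. Let $\sigma_i^n$ be the share of past periods in which $i$ exited, and let $\rho_i^n$ be the share in which $i+1$ raised her flag. Against $e_i^n$, agent $i$'s own flag contributes the separate term $a_i(\sigma_{i-1}^n-\alpha)$. Apart from this term, the payoff of type $\tau$ from the clock $b$ is
\begin{align}
&\alpha\big(1+\ip b{Ry_i^n}\big)&&\text{if she exits,}\label{eq:exit}\\
&M\big(\ip b{Ry_i^n}-\cos\alpha\big)+M\rho_i^n/10+\Pi_i^n(b,r,r',\tau)&&\text{if she enters with }r,r'.\label{eq:enter}
\end{align}
Here $\Pi_i^n$ is the expected \emph{base payoff}, that is, the value of the lottery less the base payment. Base payoffs are $O(1)$.

\step{Step 1: Clocks point in nearly the right direction.}
Let $\theta_i^n\in[0,\pi]$ be the angle between $b_i^n$ and $Ry_i^n$, with $\theta_i^n=0$ if $y_i^n=0$. Let $b_i^{*n}$ be a position on the dial closest in angle to $Ry_i^n$. That angle is at most $\pi/M$. Consider a late regular period.

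If $i$ enters, then $|y_i^n|\ge1/2$, since otherwise \eqref{eq:enter} is below $-1$ while \eqref{eq:exit} is non-negative. Comparing her action with the one that changes only the clock to $b_i^{*n}$ gives
\begin{equation}\label{eq:compare}
\tfrac M2\big(\cos\tfrac\pi M-\cos\theta_i^n\big)\le\big|\Pi_i^n(b_i^n,\cdot)-\Pi_i^n(b_i^{*n},\cdot)\big|+G_i^n,
\end{equation}
where the dots stand for her actual reports and type. Thus $\theta_i^n=O(M^{-1/2})$, and so $\theta_i^n\le\alpha^2$.

If $i$ exits, the same comparison gives $\alpha|y_i^n|(\cos\frac\pi M-\cos\theta_i^n)\le G_i^n$. Hence either $|y_i^n|\le\sqrt{G_i^n}$ or $\theta_i^n\le2\pi/M\le\alpha^2$. In all cases, along regular periods,
\begin{equation}\label{eq:push}
\ip{b_i^n}{y_i^n}\ge\cos(2\alpha)\,|y_i^n|-o(1).
\end{equation}

\step{Step 2: Either the path breaks down or the clocks align.}
For $z\in(\R^2)^N$, let $y_i$ be the average of the $z_j$ with $j\ne i$. Let $\bar z$ be the average of all the $z_i$, and put $\delta_i=z_i-\bar z$, so that $y_i=\bar z-\delta_i/(N-1)$. The linear map $z\mapsto y$ is invertible. Define
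\[
V=\frac1N\sum_i|\delta_i|^2,\qquad\Phi=\frac1N\sum_i|y_i|,\qquad P(z)=\frac1N\sum_i\ip{z_i}{y_i}=|\bar z|^2-\frac V{N-1}.
\]
Then $P\le|\bar z|^2\le\Phi^2$. For any profile of clocks $b$ we have $|P(b)|\le1$ and
\begin{equation}\label{eq:P}
P(z+b)-P(z)=\frac2N\sum_i\ip{b_i}{y_i}+P(b).
\end{equation}
A superscript $n$ denotes the value at $z^n$. Apply \eqref{eq:P} to $kz^k$ and $b^k$, use \eqref{eq:push}, and sum over $k$. Since irregular periods have density zero, we obtain, uniformly in $0\le m\le n$,
\begin{equation}\label{eq:growth}
n^2P^n\ge m^2P^m+2\cos(2\alpha)\sum_{k=m}^{n-1}k\Phi^k-o(n^2),
\end{equation}
where we set $z^0=0$.

If the path breaks down, then $y_i^n\to0$ for all $i$, and Step 1 gives (a). Suppose from now on that it does not. Then $\limsup\Phi^n>0$. Since $|\Phi^{k+1}-\Phi^k|\le2/(k+1)$, inequality \eqref{eq:growth} with $m=0$ yields $\limsup P^n>0$. Choose $\zeta\in(0,1/9)$ such that $P^m\ge\zeta$ for arbitrarily large $m$. For a large such $m$ and all $k\in[m,2m]$, inequality \eqref{eq:growth} gives $k^2P^k\ge m^2\zeta/2$, and therefore $k\Phi^k\ge m\sqrt{\zeta/2}$. Applying \eqref{eq:growth} once more gives
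\[
4P^{2m}\ge\zeta+\sqrt\zeta\ge4\zeta .
\]
By induction on the intervals $[2^jm,2^{j+1}m]$, we have $P^k\ge\zeta/8$ for all $k\ge m$. Hence $\ell=\liminf\sqrt{P^n}$ is positive. Now \eqref{eq:growth} with $m=0$ gives $\ell^2\ge\ell\cos2\alpha$. It follows that
\[
\liminf|\bar z^n|\ge\cos2\alpha .
\]
Since $|z_i^n|\le1$, we also have $|y_i^n|\ge(N|\bar z^n|-1)/(N-1)\ge2|\bar z^n|-1\ge1/2$ in late periods.

\step{Step 3: The clocks turn together.}
Let $\theta$ be the larger of $2\pi/M$ and the limit superior of $\max_i\theta_i^n$ along regular periods. Steps 1 and 2 show that $\theta\le\alpha^2$.

Put $\upsilon_i=y_i/|y_i|-\bar z/|\bar z|$. The map $x\mapsto x/|x|$ is the gradient of a convex function, and $y_i-\bar z=-\delta_i/(N-1)$. Hence $\ip{\upsilon_i}{\delta_i}\le0$. In late periods we also have $|\upsilon_i|\le2|y_i-\bar z|/|\bar z|\le3|\delta_i|$. As $R$ is within $\alpha$ of the identity in operator norm, $\ip{R\upsilon_i}{\delta_i}\le3\alpha|\delta_i|^2$. The vector $b_i^n$ is within $\theta_i^n$ of $Ry_i^n/|y_i^n|$, and $\sum_i\delta_i=0$. So in late regular periods
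\[
(n+1)^2V^{n+1}-n^2V^n=\frac{2n}N\sum_i\ip{b_i^n}{\delta_i^n}+O(1)\le2n\big(3\alpha V^n+\theta\sqrt{V^n}+o(1)\big).
\]
Let $\nu=\limsup\sqrt{V^n}$. Summing gives $\nu^2\le3\alpha\nu^2+\theta\nu$, so $\nu\le\theta/(1-3\alpha)$. Because $\sum_i\delta_i=0$, we have $|\delta_i|^2\le(N-1)V$, and thus $|y_i-\bar z|\le\sqrt V$. In late periods the angle between $y_i^n$ and $\bar z^n$ is therefore at most $2\theta$.

Call a position on the dial \emph{current at $n$} if its angle with $R\bar z^n$ is at most $4\theta$. We have shown that $b_i^n$ and $b_i^{*n}$ are current, for all $i$, in late regular periods. We draw two consequences.

First, in these periods each $b_j^n$ makes an angle within $6\theta$ of $\alpha$ with $y_i^n$. Hence $(n+1)|y_i^{n+1}|-n|y_i^n|=\cos\alpha+O(\alpha\theta)+o(1)$. Averaging gives $|y_i^n|=\cos\alpha+O(\alpha\theta)$ in late periods, and so
\begin{equation}\label{eq:clock}
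\ip b{Ry_i^n}=\cos\alpha+O(\alpha\theta)\qquad\text{for every current }b.
\end{equation}

Second, let $\psi^n\in\R$ be the polar angle of $R\bar z^n$, chosen so that $|\psi^{n+1}-\psi^n|=O(1/n)$ in late periods. In late regular periods, every clock is ahead of $\bar z^n$ by an angle within $4\theta$ of $\alpha$. The identity $(n+1)\bar z^{n+1}=n\bar z^n+\frac1N\sum_jb_j^n$ then gives $\alpha/(2n)\le\psi^{n+1}-\psi^n\le2\alpha/n$. Irregular periods between $e^{-1/\alpha}n$ and $n$ contribute $o(1)$ in total. Uniformly in $e^{-1/\alpha}n\le k\le k'\le n$, we conclude that
\begin{equation}\label{eq:speed}
\frac{\alpha(k'-k)}{2n}-o(1)\le\psi^{k'}-\psi^k\le2+o(1).
\end{equation}

\step{Step 4: An agent expects to lead.}
Let $n$ be late. Call $k<n$ \emph{recent} if it is regular and $k\ge e^{-1/\alpha}n$. The share of past periods that are not recent is at most $e^{-1/\alpha}+o(1)$. By \eqref{eq:speed}, the recent periods in which $\psi^n-\psi^k$ lies in a given interval of length $l$ have share at most $2l/\alpha+o(1)$.

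Let $i$ enter with a clock $b$ that is current at $n$, against the actions $s_{-i}^k$ of a recent period in which all her opponents entered. Her angular lead over each opponent is within $8\theta$ of $\psi^n-\psi^k$, so it lies in $(-9\alpha^2,3)$. The opponents' clocks are within $8\alpha^2$ of one another. If all her leads are at most $20\alpha^2$, Rule 1 applies. Otherwise all her leads lie in $(12\alpha^2,3)$, Rule 1 fails, and Rule 2 applies with $i$ as the leader. Moreover, whichever current $b$ she uses, Rule 1 applies if $\psi^n-\psi^k<20\alpha^2-8\theta$, and Rule 2 applies if $\psi^n-\psi^k>20\alpha^2+8\theta$. Consequently:
\begin{enumerate}
\item[(i)] the recent periods against which Rule 1 applies have share $O(\alpha)$;
\item[(ii)] the recent periods against which two current clocks trigger different rules have share $O(\theta/\alpha)$.
\end{enumerate}

\step{Step 5: Exits are rare.}
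In late regular periods, agent $i+1$ raises her flag if $\sigma_i^n\ge2\alpha$. Also, agent $i$ enters if $\rho_i^n\ge\alpha$. Indeed, by \eqref{eq:enter} and \eqref{eq:clock}, entering with a current clock then yields at least $M(\alpha/10-O(\alpha^3))-O(1)>1$, whereas \eqref{eq:exit} is at most $2\alpha$.

Suppose that $\bar\sigma=\limsup\sigma_i^n>6\alpha$, and let $n\to\infty$ along a sequence with $\sigma_i^n\to\bar\sigma$. For $k\in[(1-4\alpha)n,n]$ we have $k\sigma_i^k\ge n\sigma_i^n-4\alpha n\ge2\alpha k$. So agent $i+1$ raises her flag in all but $o(n)$ of these periods. It follows that $\rho_i^k\ge\alpha$ for all $k\in[(1-2\alpha)n,n]$, and $i$ exits in only $o(n)$ of the latter periods. Thus $\bar\sigma\le(1-2\alpha)\bar\sigma$, a contradiction. We conclude that $\limsup\sigma_i^n\le6\alpha$ for all $i$.

\step{Step 6: Reports are nearly honest.}
Let $r_j^k$ be the first report of $j$ in period $k$, with the convention that $r_j^k=t_j^k$ if she exited. By Steps 4 and 5, in late periods and for every current $b$,
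\begin{equation}\label{eq:Pi}
\Pi_i^n(b,r,r',\tau)=\frac1n\sum_{k<n}L_i(r,r',r_{-i}^k,\tau)+O(\alpha).
\end{equation}
The first report $r$ enters \eqref{eq:L} only through $-\frac{\beta\kappa}2|\tau-r|^2$, and some $\hat\tau\in\hat T_i$ lies within $\alpha$ of $\tau$. Comparing the actual first report with $\hat\tau$ shows that $|r_i^n-t_i^n|=O(\sqrt\alpha)$ in late regular periods.

This holds for every agent. By \eqref{eq:lln} and the uniform continuity of $w_i$, the last two terms of \eqref{eq:L} therefore average to $\oa$ in \eqref{eq:Pi} for late $n$. Now use PIC for an upper bound and the Lipschitz property of $U_i$ for a lower bound. In late periods and for every current $b$,
\begin{align}
\Pi_i^n(b,r,r',\tau)&\le\hat U_i(\tau)-\tfrac{\beta\kappa}2|\tau-r'|^2+\oa,\notag\\
\Pi_i^n(b,\hat\tau,\hat\tau,\tau)&\ge\hat U_i(\tau)-\oa.\label{eq:lower}
\end{align}
Hence, if $i$ enters in a late regular period, both her reports are within $\oa$ of $t_i^n$, and her expected base payoff is $\hat U_i(t_i^n)+\oa$.

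\step{Step 7: Clock transfers are small.}
Suppose both reports of $i$ are within $\oa$ of her type $\tau$. By uniform continuity, her base payoff is $\hat w_i(\tau,r_{-i})+\oa$ both under Rule 1 and as the leader under Rule 2, uniformly in $r_{-i}$. So the two payoffs differ by at most some $\Delta=\oa$. If an opponent exits, her base payoff is zero whatever her clock. By Step 4(ii), the right-hand side of \eqref{eq:compare} is thus $O(\Delta\theta/\alpha+e^{-1/\alpha})$ in late regular periods.

We claim that
\begin{equation}\label{eq:small}
M\alpha\theta=\oa .
\end{equation}
This is clear if $\theta=2\pi/M$. Otherwise, $\theta_i^n\to\theta>2\pi/M$ for some $i$ along a sequence of regular periods. By Steps 1 and 2, agent $i$ enters in all late periods of this sequence. Since $\cos\frac\pi M-\cos\theta\ge\cos\frac\theta2-\cos\theta\ge\theta^2/4$, inequality \eqref{eq:compare} gives $M\theta^2=O(\Delta\theta/\alpha+e^{-1/\alpha})$. Multiply by $\alpha/\theta$ and use $1/\theta\le M=\alpha^{-5}$. This yields $M\alpha\theta=O(\Delta+\alpha^{-4}e^{-1/\alpha})$, which proves \eqref{eq:small}.

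\step{Step 8: Conclusion.}
By \eqref{eq:enter}, \eqref{eq:clock}, \eqref{eq:lower}, and \eqref{eq:small}, entering with a current clock and reports $(\hat\tau,\hat\tau)$ yields at least $\hat U_i(\tau)-\oa\ge\beta$ in late periods. Exiting yields at most $2\alpha<\beta$. So every agent enters in late regular periods, and $\sigma_i^n\to0$. All flags are then down in late regular periods, and $\rho_i^n\to0$.

In such a period any two clocks are within $8\theta\le8\alpha^2$ of each other, so Rule 1 applies. Base payments are within $\varepsilon/2$ of $m_i^f(r^n)$. The side transfer is $M(K_i-\cos\alpha)=O(M\alpha\theta)=\oa$, and $|r_i^n-t_i^n|=\oa$. The period is therefore $\varepsilon$-correct. Finally, \eqref{eq:enter}, \eqref{eq:clock}, \eqref{eq:small}, and Step 6 give $u_i(s_i^n,e_i^n,t_i^n)=\hat U_i(t_i^n)+\oa$. This proves (b).
\end{proof}

The proof of Theorem~\ref{thm:escape} uses the following fact about logit choice on the dial.

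\begin{lemma}\label{lem:logit}
For $v\in\R^2$, let $\lambda(v)$ be the mean of a position $b$ drawn with probability proportional to $e^{\ip bv}$. Then $\frac1{2e^2}\min\{|v|,1\}\le|\lambda(v)|\le\min\{|v|,1\}$. If $v\ne0$, the angle between $\lambda(v)$ and $v$ is at most $\pi/M$.
\end{lemma}

\begin{proof}
We have $\lambda(0)=0$, and the derivative of $\lambda$ is the covariance matrix of $b$, whose eigenvalues lie in $[0,1]$. This gives the upper bound. If $|v|\le1$, each position has probability at least $e^{-2}/M$. The variance in any direction is then at least $e^{-2}$ times its value $1/2$ under the uniform law. Integrating along the ray through $v$ gives the lower bound.

The law of $b$ is a mixture of uniform laws on the sets $\{b:\ip bv\ge c\}$. Each such set consists of the positions in an arc centered on the direction of $v$. Its mean is zero or points toward the midpoint of its two extreme positions along that arc, and this midpoint is within $\pi/M$ of $v$. The vectors within angle $\pi/M$ of $v$ form a convex cone, which proves the last claim.
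\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
The mechanism is now fixed. The positive constants $c$ and $C$ may change from line to line, and may depend on everything except the date. Put
\[
Y_i^n=\int b_{-i}\,de_i^*+\sum_{k<n}b_{-i}^k,\qquad d_n=\max_i|Y_i^n|.
\]
Let $Z^n\in(\R^2)^N$ be the unique profile with $Y_i^n=\frac1{N-1}\sum_{j\ne i}Z_j^n$ for all $i$. Then $Z^{n+1}=Z^n+b^n$, $|Z^n|\le Cd_n$, and $P(Z^n)\le d_n^2$. Also $|d_{n+1}-d_n|\le1$. Breakdown is the event that $d_n=o(n)$.

\step{Step 1: Drift.}
Let $\lambda_i^n=\lambda(\alpha\eta_i^nRY_i^n)$, and define
\[
D_n=\sum_i|\lambda_i^n|\,|Y_i^n|,\qquad A_n=\sum_{k<n}D_k,\qquad Q_n=\sum_{k<n}(d_k+1)^2 .
\]
Lemma~\ref{lem:logit} and the lower bound on the learning rates give, for $n\ge1$,
\begin{equation}\label{eq:D}
D_n\ge c\min\{d_n^2/\sqrt n,\ d_n\},\qquad\sum_i|\lambda_i^n|^2\le\big(\max_i\eta_i^n\big)D_n .
\end{equation}
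It follows that $|\lambda_i^n|d_n\le Cn^{1/4}D_n$. Indeed, if $d_n\le\sqrt n$, then $d_n\le Cn^{1/4}\sqrt{D_n}$ and $|\lambda_i^n|\le C\sqrt{D_n}$. Otherwise $d_n\le CD_n$ and $|\lambda_i^n|\le1$.

On the event of breakdown, \eqref{eq:enter} is eventually below $-1$ for every type and action. So the conditional probability that $i$ enters is eventually at most $Ce^{-c\sqrt n}$. Conditional on exiting, her clock has mean $\lambda_i^n$, whatever her type and flag. Clocks are independent across agents given the past, and $P(b)$ contains only products of different agents' clocks. By \eqref{eq:P}, up to summable errors the conditional expectation of $P(Z^{n+1})-P(Z^n)$ is
\[
\frac2N\sum_i\ip{\lambda_i^n}{Y_i^n}+P(\lambda^n)\ \ge\ \frac{D_n}N-\sum_i|\lambda_i^n|^2\ \ge\ \frac{D_n}{2N}
\]
for large $n$. Here we used that the angle between $\lambda_i^n$ and $Y_i^n$ is at most $\alpha+\pi/M$, together with \eqref{eq:D} and $\eta_i^n\to0$. Similarly, since clocks are unit vectors, up to summable errors the conditional expectation of $|Z^{n+1}|^2-|Z^n|^2$ is
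\[
N+2\sum_i\ip{\lambda_i^n}{Z_i^n}\ \ge\ N-Cn^{1/4}D_n .
\]

The martingale parts of the processes $P(Z^n)$ and $|Z^n|^2$ are defined on the whole probability space. Their increments in period $k$ are bounded by a deterministic multiple of $d_k+1$. Dividing each increment by $Q_{k+1}^{0.55}$, which is known before period $k$, produces martingales bounded in $L^2$. By Kronecker's lemma, both martingale parts are $o(Q_n^{0.55})$ almost surely. Hence, almost surely on the event of breakdown,
\begin{align}
d_n^2&\ge P(Z^n)\ge A_n/(2N)-o(Q_n^{0.55}),\label{eq:m1}\\
Cd_n^2&\ge|Z^n|^2\ge Nn-Cn^{1/4}A_n-o(Q_n^{0.55}).\label{eq:m2}
\end{align}
It remains to show that no path with $d_n=o(n)$ satisfies \eqref{eq:D}, \eqref{eq:m1}, and \eqref{eq:m2}. Suppose one does.

\step{Step 2: Bounds in terms of $A_n$.}
Let $n$ be large. If $d_n\ge2$, then $d_k\ge d_n/2$ in each of the $\lfloor d_n/2\rfloor$ periods before $n$. By \eqref{eq:D}, $A_n\ge c\min\{d_n^3/\sqrt n,\ d_n^2\}$. In every case, therefore,
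\begin{equation}\label{eq:d}
d_n\le C\big(1+\sqrt{A_n}+(\sqrt n\,A_n)^{1/3}\big)\le C\big(\sqrt n+\sqrt{A_n}\big).
\end{equation}
Inequality \eqref{eq:D} also gives $d_k^2\le CD_k\max\{\sqrt k,d_k\}$ for $k\ge1$. Summing over $k$ and using \eqref{eq:d},
\begin{equation}\label{eq:Q}
Q_n\le C\big(n+A_n\sqrt n+A_n^{3/2}\big).
\end{equation}

\step{Step 3: Escape.}
Suppose that $A_n<n^{0.7}$ for infinitely many $n$. At those dates $d_n^2\le Cn^{0.8}$ by \eqref{eq:d}, $Q_n^{0.55}\le Cn^{0.66}$ by \eqref{eq:Q}, and $n^{1/4}A_n\le n^{0.95}$. This contradicts \eqref{eq:m2}. So $A_n\ge n^{0.7}$ for all large $n$.

Now \eqref{eq:Q} gives $Q_n\le CA_n^{12/7}$, so $Q_n^{0.55}=o(A_n)$. By \eqref{eq:m1}, $d_n^2\ge cA_n$ for large $n$, and then \eqref{eq:D} gives
\[
A_{n+1}-A_n=D_n\ge c\min\{A_n/\sqrt n,\ \sqrt{A_n}\}.
\]
The right-hand side is at least $cn^{0.2}$, so eventually $A_n\ge n$. From then on $A_{n+1}-A_n\ge c\sqrt{A_n}$, which implies that $\sqrt{A_n}\ge cn$ for large $n$. Hence $d_n\ge cn$, contradicting $d_n=o(n)$.
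\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fp}]
The imaginary observation changes average payoffs by a vanishing amount, so the path is strongly adaptive. Define $Y^n$ and $Z^n$ as in the proof of Theorem~\ref{thm:escape}. Then $Z_i^0=b$ for all $i$, and $P(Z^0)=1$. Step 1 of the proof of Theorem~\ref{thm:dichotomy} applies, with zero slack, to the belief that includes the imaginary observation. It gives $\ip{b_i^n}{Y_i^n}\ge\cos(2\alpha)|Y_i^n|$ in every period. By \eqref{eq:P}, as long as $P(Z^n)\ge1$,
\[
P(Z^{n+1})-P(Z^n)\ge2\cos(2\alpha)\sqrt{P(Z^n)}-1\ge\tfrac12\sqrt{P(Z^n)}.
\]
Thus $P(Z^n)$ grows quadratically and the path does not break down. The claim follows from Theorem~\ref{thm:dichotomy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trade}]
Let $x_0$ be no trade, so that the traders value trade at $v$ and $-c$. Consider the SCF that trades if and only if $v>c$ and gives each trader the ex post payoff $\chi(v-c)^++\zeta$. Choose $\chi<1/2$ close to $1/2$ and then $\zeta>0$ small, so that this payoff is within $\varepsilon/2$ of $(v-c)^+/2$ and $2\zeta<(1-2\chi)\E(v-c)^+$. Each interim payoff is convex in the trader's own valuation, with slopes in $[0,\chi]$. So the SCF is PIC and individually rational.

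Apply Theorem~\ref{thm:main} with accuracy $\varepsilon'$. In an $\varepsilon'$-correct period, the trading decision is efficient unless $|v-c|\le2\varepsilon'$. Each trader gets $\chi(v-c)^++\zeta+O(\varepsilon')$, and the planner gets $(1-2\chi)(v-c)^+-2\zeta+O(\varepsilon')$. For small $\varepsilon'$ all the claims follow, the one about profit by the law of large numbers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surplus}]
Here $w_i=0$ and $U_i=0$. Inequality \eqref{eq:pic} holds when $g_i(t_i)$ puts probability one on $x_0$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:revenue}]
Let $x_0$ be no sale. The ex post payoff $w_i=\chi(v_i-\max_{j\ne i}v_j)^+$ is continuous and non-negative. Inequality \eqref{eq:pic} holds when $g_i(v_i)$ gives the good to $i$ with probability $\chi\Pr(\max_{j\ne i}v_j\le v_i)$ and selects $x_0$ otherwise. Apply Theorem~\ref{thm:main}.
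\end{proof}

\end{document}
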